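\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Rmax{\mathbb{R}_{\max}}
\def\digr{\mathcal{D}}
\def\crit{\mathcal{G}^c}
\def\subcrit{\mathcal{G}}
\def\gone{\mathcal{G}^*}
\def\thr{\mathcal{T}}
\def\thrct{\mathcal{T}^{ct}}
\def\thrha{\mathcal{T}^{ha}}
\def\wiel{\mathrm{Wi}}
\def\cab{\mathrm{cd}}
\def\circumf{\mathrm{cr}}
\def\ep{\mathrm{ep}}
\def\epr{\overline{\mathrm{ep}}}
\def\hg{\hat{g}}
\def\hga{\hat{\gamma}}
\def\bnacht{B_{\mathrm{N}}}
\def\bharg{B_{\mathrm{HA}}}
\def\bct{B_{\mathrm{CT}}}

\begin{document}

\title{A Short Proof of the Weak CSR Bounds in Max-Plus Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

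\begin{abstract}
Merlet, Nowak and Sergeev showed that the powers of a max-plus matrix have a
weak CSR expansion $A^t=CS^tR\oplus B^t$ once $t$ reaches the Wielandt number,
or one of several other bounds given by digraph parameters. They considered
three ways to define $B$, and used separate arguments for the different choices
and bounds. We give one short argument for all three choices. It uses a
pigeonhole lemma on walks cut into blocks of equal length, and a modified weight
that compares walks of different lengths. The resulting bounds are also
stronger: the circumference drops out, and the Dulmage--Mendelsohn bound extends
to the cycle threshold scheme. One of the original bounds is false as printed,
and we prove its corrected form.
\end{abstract}

\maketitle

\section{Introduction}

In max-plus algebra one computes in $\Rmax=\mathbb{R}\cup\{-\infty\}$ with
$a\oplus b=\max(a,b)$ and $a\otimes b=a+b$, so that matrices multiply by the
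rule $(AB)_{ij}=\max_k(a_{ik}+b_{kj})$. The powers $A^t$ of a square matrix
describe the timing of synchronized systems, and also the heaviest walks of a
given length in a weighted digraph.

For irreducible $A$, these powers are eventually periodic up to a linear drift,
whose rate is the maximum cycle mean $\lambda(A)$ (Cohen et al.~\cite{CDQV}).
The time needed to reach this regime, called the \emph{transient}, was bounded
by Hartmann and Arguelles~\cite{HA} and by Charron-Bost, F\"ugger and
Nowak~\cite{CFN}, among others. The periodic regime itself has the form
$\lambda(A)^{\otimes t}\otimes CS^tR$, studied by Sergeev and
Schneider~\cite{SS}.

Merlet, Nowak and Sergeev~\cite{MNS} brought these results together through the
\emph{weak CSR expansion}
\begin{equation}\label{e:weak}
A^t=\big(\lambda(A)^{\otimes t}\otimes CS^tR\big)\oplus B^t ,
\end{equation}
where $B$ is $A$ with some rows and columns erased. The \emph{weak CSR
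threshold} $T_1(A,B)$ is the least $T\ge0$ such that \eqref{e:weak} holds for
all $t\ge T$. Their main result, \cite[Theorems~4.1 and~4.4]{MNS}, bounds
$T_1(A,B)$ by parameters of unweighted digraphs, for three schemes defining $B$.
In particular, for an $n\times n$ matrix the threshold is at most
\[
\wiel(n)=(n-1)^2+1\quad(n\ge2),\qquad \wiel(1)=0 .
\]
This result contains the bounds of Wielandt~\cite{Wie} and of Dulmage and
Mendelsohn~\cite{DM} for Boolean matrices. We give a short proof of a stronger
statement. The separate estimates in~\cite{MNS} of the time $T_2$ after which
the CSR term dominates $B^t$ are not our subject.

Sections~\ref{s:prel} and~\ref{s:schemes} contain the definitions. We state the
bounds in Section~\ref{s:main} and discuss earlier proofs in
Section~\ref{s:comp}. Section~\ref{s:strategy} reduces the theorem to three
statements about walks, which are proved in
Sections~\ref{s:walks}--\ref{s:proof}. No result of~\cite{MNS} is used.

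\section{Preliminaries}\label{s:prel}

\subsection{Walks and the critical graph}

The digraph $\digr(A)$ of $A\in\Rmax^{n\times n}$ has nodes $1,\dots,n$ and an
edge $(i,j)$ of weight $a_{ij}$ whenever $a_{ij}\ne-\infty$. A walk $W$ has a
length $l(W)$, its number of edges, and a weight $p(W)$, the sum of their
weights. So $(A^t)_{ij}$ is the greatest weight of a walk of length $t$ from $i$
to $j$, where $\max\emptyset=-\infty$.

A \emph{path} is a walk with no repeated node. A \emph{cycle} is a nonempty
closed walk in which only the two ends coincide. A \emph{segment} of a walk is a
consecutive part of it. We can delete a closed segment from a walk, and we can
insert a closed walk at any node that it shares with the walk. Repeated deletion
splits any walk into a path and cycles, and any closed walk into cycles.

The \emph{mean} of a cycle $Z$ is $p(Z)/l(Z)$, and $\lambda(A)$ is the greatest
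mean. We assume throughout that $\digr(A)$ has a cycle, since otherwise there is
no CSR term and $B=A$. The \emph{critical graph} $\crit(A)$ is the union of the
cycles of mean $\lambda(A)$. Its nodes, cycles and components are called
\emph{critical}; ``component'' always means strongly connected component.
Every closed walk $W$ in $\crit(A)$ satisfies $p(W)=\lambda(A)\,l(W)$
\cite[Lemma~2.6]{HOW}.

\subsection{Cyclicity}

The \emph{cyclicity} $\gamma(H)$ of a strongly connected digraph $H$ with at
least one edge is the greatest common divisor of its cycle lengths. At each node
of $H$, every sufficiently large multiple of $\gamma(H)$ is the length of a
closed walk \cite[Section~3.4]{BR}. The cyclicity of a disjoint union of such
digraphs is the least common multiple of their cyclicities.

\subsection{CSR terms}

Let $\subcrit$ consist of one strongly connected subgraph, with at least one
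edge, of each critical component. For instance, $\subcrit=\crit(A)$ will do. Put
$A_0=(-\lambda(A))\otimes A$ and
$M=\bigoplus_{m\ge0}A_0^{m\gamma(\subcrit)}$. The matrix $C$ keeps the columns
of $M$ indexed by nodes of $\subcrit$, the matrix $R$ keeps the corresponding
rows of $M$, and $S$ keeps the entries of $A_0$ on the edges of $\subcrit$. All
their other entries are $-\infty$. Lemma~\ref{l:walks} shows that $CS^tR$ does
not depend on the choice of $\subcrit$.

\section{Weak CSR Schemes}\label{s:schemes}

Each scheme of~\cite{MNS} selects a subgraph $\gone$ of $\digr(A)$. One obtains
$B$ from $A$ by filling with $-\infty$ the rows and columns indexed by nodes of
$\gone$.

Two families of threshold graphs are involved. The first, $\thrct(\mu)$, is the
union of the cycles of mean at least $\mu$. The second uses the
\emph{max-balanced} weights of Schneider and Schneider~\cite{SchSch}. These have
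the form $\tilde a_{ij}=a_{ij}-x_i+x_j$ with $x\in\mathbb{R}^n$, so they give
the same cycle means as $A$, and they have the \emph{cycle cover property}: an
edge that lies on a cycle is an $\tilde a$-lightest edge of some cycle. (If $A$
is reducible, each component of $\digr(A)$ is balanced on its own.) The graph
$\thrha(\mu)$ is formed by the edges that lie on a cycle and have
$\tilde a_{ij}\ge\mu$. By the cycle cover property it is a union of cycles, and
so $\thrha(\mu)\subseteq\thrct(\mu)$.

In every scheme, $\gone$ is the union of those components of a graph
$\thr(\mu^*)$ that meet $\crit(A)$.
\begin{enumerate}
\item \emph{Nachtigall scheme} ($B=\bnacht$). Take $\thr=\thrct$ and
$\mu^*=\lambda(A)$, so that $\gone=\crit(A)$.
\item \emph{Hartmann--Arguelles scheme} ($B=\bharg$). Take $\thr=\thrha$. Let
$\mu^*$ be the greatest $\mu\le\lambda(A)$ for which some component of
$\thr(\mu)$ contains no critical component, or $-\infty$ if there is no such
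$\mu$.
\item \emph{Cycle threshold scheme} ($B=\bct$). Take $\thr=\thrct$, and define
$\mu^*$ as in~(2).
\end{enumerate}
In all three cases, by definition,
\begin{equation}\label{e:scheme}
\text{every component of $\thr(\mu)$ meets $\crit(A)$ when
$\mu^*<\mu\le\lambda(A)$.}
\end{equation}

\section{Main Results}\label{s:main}

We use the following parameters.
\begin{itemize}
\item $\cab$ and $\circumf$ are the greatest lengths of a path and of a cycle in
$\digr(A)$ (the \emph{cab driver's diameter} and the \emph{circumference}).
\item $n_c$ is the number of critical nodes.
\item $\hg$ and $\hga$ are the greatest girth and the greatest cyclicity of a
critical component. The girth is the length of a shortest cycle.
\item The \emph{exploration penalty} $\ep(H)$ of a critical component $H$ is the
least integer $e\ge0$ such that, for every multiple $m\ge e$ of $\gamma(H)$,
there is a closed walk of length $m$ in $H$ at each of its nodes. Rounding it up
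to a multiple of $\gamma(H)$ gives $\epr(H)$. The maxima of these numbers over
$H$ are $\ep$ and $\epr$.
\end{itemize}

\begin{theorem}\label{t:main}
Let $A\in\Rmax^{n\times n}$ and let $B$ be any of $\bnacht$, $\bharg$, $\bct$.
Then
\begin{align}
T_1(A,B)&\le\wiel(n),\label{e:wi}\\
T_1(A,B)&\le\hg\,\cab+\min(\cab,\,n-\hg),\label{e:girth}\\
T_1(A,B)&\le\max_H\big(\gamma(H)\,\cab+\epr(H)\big)+\min(\cab,\,n-n_c),
\label{e:cyc}
\end{align}
where $H$ ranges over the critical components.
\end{theorem}

The remaining bounds of \cite[Theorems~4.1 and~4.4]{MNS} follow at once. In that
paper, the first four bounds below are stated for $\bnacht$ and $\bharg$ only
(see Example~\ref{ex} regarding the third), and the last two for $\bct$ only.

\begin{corollary}\label{c:main}
In all three schemes, $T_1(A,B)$ is at most each of
\begin{gather}
\hg(n-2)+n,\label{e:c1}\\
(\hg-1)(\circumf-1)+(\hg+1)\cab,\label{e:c2}\\
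\hga(n-1)+n-n_c+\epr,\label{e:c3}\\
(\hga-1)(\circumf-1)+(\hga+1)\cab+\ep,\label{e:c4}\\
(n-1)\circumf+\min(n,\,\cab+\circumf+1),\label{e:c5}\\
(\cab+\circumf-1)\circumf+\cab+1.\label{e:c6}
\end{gather}
\end{corollary}

\begin{proof}
Since $\cab\le n-1$, bounds \eqref{e:girth} and \eqref{e:cyc} give \eqref{e:c1}
and \eqref{e:c3}. Bound \eqref{e:girth} is at most $(\hg+1)\cab$, which gives
\eqref{e:c2}. As $\hg\le\circumf$, it also gives \eqref{e:c5} and \eqref{e:c6}.
Bound \eqref{e:cyc} is at most $(\hga+1)\cab+\ep+\hga-1$. This gives
\eqref{e:c4}, because $\circumf\ge2$ whenever $\hga\ge2$.
\end{proof}

\begin{example}\label{ex}
Bound \eqref{e:c3} appears in the arXiv text of \cite[Theorem~4.1]{MNS} as
$\hga(n-2)+n-n_c+\ep$. In that form it is false. For $n\ge2$, take the cycle
$1\to2\to\dots\to n\to1$ and add the edge $(n-1,1)$. Give weight $-1$ to the two
edges at node $n$, and weight $0$ to the others. Then
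$\hg=\hga=n_c=\cab=n-1$ and $\ep=0$, so the printed bound is $(n-1)(n-2)+1$.

A nonempty closed walk at node $n$ has length $an+b(n-1)$ with $a\ge1$ and
$b\ge0$. This cannot equal $t=(n-1)^2$, as $n-1$ would then divide $a$. Hence
$(A^t)_{nn}=-\infty$. But $(CS^tR)_{nn}$ is finite, by Lemma~\ref{l:walks}(i)
applied to $n-1$ turns around the long cycle. So $T_1(A,B)\ge(n-1)^2+1$, and
\eqref{e:wi}--\eqref{e:cyc} and \eqref{e:c3} are all attained.

The form \eqref{e:c3} agrees with the proof in~\cite{MNS}. Table~2 there has the
factor $n-1$, and the proof of Lemma~8.1 there takes the exploration penalty to
be a multiple of the cyclicity.
\end{example}

\section{Comparison to Previous Proofs}\label{s:comp}

The proof in~\cite{MNS} introduces two cycle removal thresholds and proves four
estimates for them by three methods (Propositions~9.2--9.5). It then handles
$\bharg$ by comparing edge weights (Lemma~8.2) and $\bct$ by a staircase of
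cycles (Lemmas~8.3 and~8.4). The Wielandt bound for $\bct$ needs one more
argument. The later papers \cite{MNS2} and~\cite{KMNS} build on these results to
study the extremal matrices and to bring in the cyclicity of $\digr(A)$ and the
factor rank. The introduction of~\cite{KMNS} notes that this approach does not
give true analogues of the classical bounds for $\bct$.

Two changes shorten the proof. First, we find removable closed segments by
cutting a walk into blocks too long to be paths. The resulting
Lemma~\ref{l:removal} does the work of Propositions~9.2, 9.3 and~9.5
of~\cite{MNS}. Second, the staircase of~\cite{MNS} restores the length $t$ after
every step. It therefore has to work modulo the length of each cycle it climbs,
which is why its bounds are weaker. We let the walk stay shorter than $t$ and
charge for the missing steps. One modulus then serves throughout, and one
argument covers all three schemes.

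The other ingredients are known, though we prove them here. Removing cycles
whose lengths sum to a multiple of a modulus is due to Hartmann and
Arguelles~\cite{HA}. Doing so while protecting a marked node, and then refilling
from one critical cycle or from a whole critical component, is the strategy
of~\cite{CFN}. Lemma~\ref{l:walks} is a form of \cite[Theorem~3.3]{SS} and
\cite[Theorem~6.1]{MNS}. Lemma~\ref{l:exit} adapts the staircase lemma
of~\cite{MNS} and an observation in the proof of Proposition~3.3 there. The
proof of Proposition~\ref{p:ham} is the decomposition argument of~\cite{HA}, as
used in \cite[Section~5]{MNSS} and \cite[Proposition~9.4]{MNS}, restricted to
the one case where we need it.

\section{Proof Strategy}\label{s:strategy}

Subtracting $\lambda(A)$ from all entries of $A$ changes none of $C$, $S$, $R$,
$\gone$ and $T_1$. From now on we therefore assume $\lambda(A)=0$. Closed walks
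then have weight at most $0$, and those in $\crit(A)$ have weight $0$.

Given $i$, $j$ and $t\ge0$, call a walk from $i$ to $j$ \emph{admissible} if it
meets a critical component $H$ and its length is congruent to $t$ modulo
$\gamma(H)$.

\begin{lemma}[CSR terms as walks]\label{l:walks}\leavevmode
\begin{itemize}
\item[(i)] $(CS^tR)_{ij}$ is the greatest weight of an admissible walk.
\item[(ii)] For every admissible walk and every integer $q\ge1$, there is a walk
from $i$ to $j$ of the same weight that visits all nodes of some critical
component and has length congruent to $t$ modulo $q$.
\end{itemize}
\end{lemma}

Let $K$ be a set of critical nodes that meets every critical component. For each
$k\in K$, let $\sigma_k\ge1$ and $e_k\ge0$ be integers such that $\sigma_k$
divides $e_k$ and
\begin{equation}\label{e:pump}
\text{$\crit(A)$ has closed walks at $k$ of lengths
$e_k,\ e_k+\sigma_k,\ e_k+2\sigma_k,\ \dots$}
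\end{equation}
The cyclicity of the critical component of $k$ then divides $\sigma_k$. Put
\[
d=\min(\cab,\,n-|K|).
\]

\begin{proposition}\label{p:main}
Let $t\ge d+\max_{k\in K}(\sigma_k\,\cab+e_k)$. Then
\begin{itemize}
\item[(i)] $CS^tR\le A^t$;
\item[(ii)] every walk of length $t$ from $i$ to $j$ that meets $\gone$ has
weight at most $(CS^tR)_{ij}$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{p:ham}
If $n\ge2$ and some critical cycle has length $n$, then $CS^tR\le A^t$ for all
$t\ge\wiel(n)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $B^t\le A^t$, and a walk that avoids $\gone$ is a walk in $\digr(B)$.
So \eqref{e:weak} holds for every $t$ as in Proposition~\ref{p:main}.

For \eqref{e:girth}, choose a shortest cycle in each critical component. Let $K$
be the set of their nodes, so that $|K|\ge\hg$. Let $\sigma_k$ be the length of
the chosen cycle through $k$, and let $e_k=0$. For \eqref{e:cyc}, let $K$ be the
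set of all critical nodes, with $\sigma_k=\gamma(H)$ and $e_k=\epr(H)$ for $k$
in $H$.

Bound \eqref{e:girth} is at most $\hg(n-2)+n$, which gives \eqref{e:wi} unless
$\hg=n\ge2$. In that case all nodes are critical, so $A^t\le CS^tR$ by
Lemma~\ref{l:walks}(i). Proposition~\ref{p:ham} gives the reverse inequality for
$t\ge\wiel(n)$.
\end{proof}

\section{Proof of Lemma~\ref{l:walks}}\label{s:walks}

We start with (ii). Let $H$ be a component that makes the walk admissible.
Insert a closed walk of $H$ through all nodes of $H$. The new length $L$ is
still congruent to $t$ modulo $\gamma(H)$. Hence, for large $m$, we can insert a
further closed walk of $H$ of length $t-L+mq\gamma(H)$. Both insertions have
weight $0$, and (ii) follows.

For (i), put $\gamma=\gamma(\subcrit)$. By definition, $(CS^tR)_{ij}$ is the
greatest weight of a walk $W_1W_2W_3$ from $i$ to $j$ such that $W_2$ is a walk
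of length $t$ in $\subcrit$ and $\gamma$ divides $l(W_1)$ and $l(W_3)$. Such a
walk is admissible, since $\gamma(H)$ divides $\gamma$ for every critical
component $H$.

Conversely, apply (ii) with $q=\gamma$ to an admissible walk. The result meets a
cycle of $\subcrit$. Insert $\gamma(t+1)$ copies of that cycle, which changes
neither the weight nor the length modulo $\gamma$. The inserted segment has
length at least $t+\gamma$. So it contains a segment $W_2$ of length $t$ that
begins a multiple of $\gamma$ steps after the start of the walk. This puts the
walk in the form $W_1W_2W_3$. \qed

\section{Cycle Removal}\label{s:removal}

Among any $\sigma$ integers there is a nonempty subfamily whose sum is divisible
by $\sigma$, because two of the $\sigma+1$ partial sums agree modulo $\sigma$.
Both proofs in this section use this fact.

\subsection{Cycle removal by blocks}

\begin{lemma}\label{l:removal}
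Let $U$ be a walk through a node $v$, with no node of $K$ before the first
occurrence of $v$. Let $\sigma\ge1$ and $\tau\ge\sigma\,\cab+d$ be integers with
$l(U)\equiv\tau\pmod\sigma$. Then successive deletions of closed segments turn
$U$ into a walk $V$ through $v$ with $l(V)\le\tau$ and
$l(V)\equiv\tau\pmod\sigma$.
\end{lemma}

\begin{proof}
Split $U$ at the first occurrence of $v$. Among the walks of length congruent to
$\tau$ that arise by successively deleting closed segments within the two parts,
take a shortest one, $V=V'V''$. Together, $V'$ and $V''$ contain at most
$\sigma-1$ non-overlapping nonempty closed segments. Otherwise we could delete
some of them, of total length divisible by $\sigma$.

The walk $V'$ has at most $n-|K|+1$ distinct nodes, so no segment of $V'$ of
length $d+1$ is a path. Neither is any segment of $V''$ of length $\cab+1$. Cut
$V'$ into blocks of length $d+1$ and a remainder of length at most $d$. Cut
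$V''$ into blocks of length $\cab+1$ and a remainder of length at most $\cab$.
Each block contains a nonempty closed segment, so there are at most $\sigma-1$
blocks in all. As $d\le\cab$,
\[
l(V)\le(\sigma-1)(\cab+1)+d+\cab=\sigma\,\cab+d+\sigma-1<\tau+\sigma .
\]
Since $l(V)\equiv\tau\pmod\sigma$, we get $l(V)\le\tau$.
\end{proof}

\subsection{The Hamiltonian case}

\begin{proof}[Proof of Proposition~\ref{p:ham}]
Suppose that $(CS^tR)_{ij}$ is finite. By Lemma~\ref{l:walks}, it is the weight
of a walk from $i$ to $j$ whose length is congruent to $t$ modulo $n$. Split
this walk into a path $P$ and cycles. As long as possible, discard a nonempty
family of these cycles whose total length is divisible by $n$. This does not
lower the total weight. At most $n-1$ cycles remain, each of length at most
$n-1$. With $P$, they have total length $L\le n(n-1)<t+n$. Since
$L\equiv t\pmod n$, we get $L\le t$.

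If $L<t$, insert $(t-L)/n$ copies of the critical cycle of length $n$ into $P$.
The walk now visits every node, so all remaining cycles can be inserted. If
$L=t$, each remaining cycle $Z$ satisfies
\[
l(P)+l(Z)\ge t-(n-2)(n-1)\ge n .
\]
As $P$ has $l(P)+1$ nodes and $Z$ has $l(Z)$ nodes, they meet, and again all
remaining cycles can be inserted. In both cases we get a walk of length $t$ from
$i$ to $j$ of weight at least $(CS^tR)_{ij}$.
\end{proof}

\section{Proof of Proposition~\ref{p:main}}\label{s:proof}

\subsection{The lower bound on $A^t$}

Suppose that $(CS^tR)_{ij}$ is finite. By Lemma~\ref{l:walks}, it is the weight
of a walk $U$ from $i$ to $j$ that meets $K$ and whose length is congruent to
$t$ modulo $\prod_{k\in K}\sigma_k$. Let $k$ be the first node of $K$ on $U$.
Apply Lemma~\ref{l:removal} with $v=k$, $\sigma=\sigma_k$ and $\tau=t-e_k$. We
get a walk $V$ through $k$ with $p(V)\ge p(U)$, and $t-l(V)$ is one of the
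lengths in~\eqref{e:pump}. Inserting a closed walk of $\crit(A)$ of that length
at $k$ proves~(i).

\subsection{The upper bound, for all three schemes}

The scheme enters only through the following lemma.

\begin{lemma}\label{l:exit}
Let $X$ be a set of nodes that meets $\gone$ but not $K$, and let $\mu$ be the
greatest mean of a cycle meeting $X$. Then some cycle of mean $\mu$ has nodes
both inside and outside $X$.
\end{lemma}

\begin{proof}
Every node of $\gone$ lies on a cycle of mean at least $\mu^*$, so $\mu$ exists
and $\mu\ge\mu^*$. Choose $u\in X$ on a cycle of mean $\mu$, taking $u$ in
$\gone$ if $\mu=\mu^*$. Let $F$ be the component of $\thrct(\mu)$ that contains
$u$. Suppose the lemma fails. Then every cycle of mean at least $\mu$ that meets
$X$ stays in $X$, so all nodes of $F$ lie in $X$.

We claim that $F$ is a component of $\thr(\mu)$. Only the case $\thr=\thrha$
needs proof. Each edge of $F$ is $\tilde a$-lightest on some cycle. That cycle
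meets $X$, so the edge has $\tilde a$-weight at most $\mu$. Since $F$ is a union
of cycles of mean at least $\mu$, all its edges have $\tilde a$-weight exactly
$\mu$. Hence $F\subseteq\thrha(\mu)\subseteq\thrct(\mu)$, and the claim follows.

So $F$ meets $\crit(A)$, by \eqref{e:scheme} if $\mu>\mu^*$, and by the choice
of $u$ if $\mu=\mu^*$. As $\crit(A)\subseteq\thrct(\mu)$, it follows that $F$
contains a whole critical component, and hence a node of $K$. This contradicts
$X\cap K=\emptyset$.
\end{proof}

We now prove (ii). Let $W$ be a walk of length $t$ from $i$ to $j$ that meets
$\gone$. By Lemma~\ref{l:walks}(i), it suffices to find an admissible walk of
weight at least $p(W)$. If $W$ meets $K$, it is itself admissible, so assume
that it does not.

\smallskip
\emph{Step 1: a route to $K$.}
Let $X_0$ be the node set of $W$. As long as $X_s$ avoids $K$, let $\mu_s$ and
$Z_s$ be the mean and the cycle that Lemma~\ref{l:exit} gives for $X_s$. Choose a
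node $u_s\in X_s$ on $Z_s$, and form $X_{s+1}$ by adding the nodes of $Z_s$ to
$X_s$. The sets grow strictly, so the process ends with a cycle $Z_r$ that meets
$K$, and
\[
\mu_0\le\mu_1\le\dots\le\mu_r\le0 .
\]
Let $k$ be the first node of $K$ on $Z_r$, starting from $u_r$, and put
$\sigma=\sigma_k$.

\smallskip
\emph{Step 2: a modified weight.}
Call a walk $V$ from $i$ to $j$ \emph{short} if $l(V)\le t$ and
$l(V)\equiv t\pmod\sigma$. For any walk $V$ and real $\mu$, put
\[
p_\mu(V)=p(V)+\mu\,\big(t-l(V)\big),
\]
so that each missing step is counted with weight $\mu$. Inserting a cycle of
mean $\mu$ leaves $p_\mu$ unchanged. Deleting a closed segment made of cycles of
mean at most $\mu$ does not lower $p_\mu$. If $V$ is short, then $p_\mu(V)$ is
nondecreasing in $\mu$.

\smallskip
\emph{Step 3: following the route.}
We show by induction on $s=0,\dots,r$ that
\begin{equation}\label{e:ind}
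\begin{gathered}
\text{every node of $X_s$ lies on a short walk $V$}\\
\text{that stays in $X_s$ and satisfies $p_{\mu_s}(V)\ge p(W)$.}
\end{gathered}
\end{equation}
For $s=0$, take $V=W$. Suppose that \eqref{e:ind} holds for some $s\le r$. Take
the walk $V$ that it provides for $u_s$, and insert $\sigma$ copies of $Z_s$ at
$u_s$. The resulting walk $U$ stays in $X_{s+1}$, with
$l(U)\equiv t\pmod\sigma$ and $p_{\mu_s}(U)\ge p(W)$. A cycle formed by edges of
$U$ either uses an edge of $V$ or is $Z_s$. In both cases it meets $X_s$, so its
mean is at most $\mu_s$. Therefore successive deletions of closed segments from
$U$ never lower $p_{\mu_s}$.

If $s<r$, then $U$ avoids $K$, so Lemma~\ref{l:removal} applies with $\tau=t$ to
each node $v$ of $Z_s$. It gives a short walk through $v$ that stays in
$X_{s+1}$ and has $p_{\mu_s}\ge p(W)$. The nodes of $X_s$ already lie on such
walks. Since $\mu_{s+1}\ge\mu_s$, this proves \eqref{e:ind} for $s+1$.

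If $s=r$, then $k$ is the first node of $K$ on $U$, so Lemma~\ref{l:removal}
applies with $\tau=t$ and $v=k$. It gives a short walk $\widetilde W$ through $k$
with $p_{\mu_r}(\widetilde W)\ge p(W)$. Since $\mu_r\le0$,
\[
p(\widetilde W)\ge p_{\mu_r}(\widetilde W)\ge p(W).
\]
The cyclicity of the critical component of $k$ divides $\sigma$, so
$\widetilde W$ is admissible. This proves (ii), and completes the proof of
Theorem~\ref{t:main}. \qed

\end{document}
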